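\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\sU}{\mathsf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\par}

\title{A Power Saving for Sets with No Rare Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B13, 11B34, 11P70, 94A17}
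\keywords{Unique sums, representation functions, Konyagin's problem,
entropy, Freiman-type theorems}

\begin{document}

\begin{abstract}
For \(A\subseteq\mathbb Z/p\mathbb Z\), let \(\nu(A)\) be the least
number of ordered representations of an element of \(A+A\).  For odd
\(p\), having no unique sum means \(\nu(A)\geq3\).  Konyagin asked
whether \(\nu(A)\ll|A|^{1-c}\) whenever \(|A|<\sqrt p\).  We answer this
affirmatively by proving
\[
 \nu(A)\leq|A|\min\{|A|,\,p/|A|\}^{-c}
\]
for all \(A\).  The estimate follows from a structure theorem in an
arbitrary Abelian group: if \(\nu(A)\geq|A|/M\), then \(A\) is covered by
\(M^{O(1)}\) cosets of a subgroup of order at most \(M^{O(1)}|A|\).

By a separate argument we determine the exponent for every fixed
multiplicity \(K\).  The smallest set with \(\nu(A)\geq K\) has
\((\log p)^{k+o(1)}\) elements, where \(k\) is the least integer with
\(\binom{2k}k\geq K\).
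\end{abstract}

\maketitle

\section{Introduction}

For finite nonempty subsets \(A,B\) of an Abelian group, put
\[
 \nu(A,B):=\min_{s\in A+B}
 \bigl|\{(a,b)\in A\times B:a+b=s\}\bigr|,
 \qquad \nu(A):=\nu(A,A).
\]
A set of integers has \(\nu(A)=1\), while a finite subgroup has
\(\nu(A)=|A|\).  We ask how large \(\nu(A)\) can be for a small subset of
\(G_p:=\mathbb Z/p\mathbb Z\), where \(p\) is prime.  Equivalently, for
\(2\leq K\leq p\), we wish to estimate
\[
 m_K(p):=\min\{|A|:\varnothing\neq A\subseteq G_p,\ \nu(A)\geq K\}.
\]

Straus \cite{Straus} showed that \(m_2(p)\asymp\log p\).  The quantity
\(m_3(p)\) is the least size of a set with no unique sum, the subject of
Problem~27 of Green \cite{Green}.  Bedert \cite{Bedert} proved that
\(m_3(p)/\log p\to\infty\) and that \(m_3(p)\ll(\log p)^2\).  Cao and Yuan
\cite{CY} raised the lower bound to \(\log p\log\log p\), and Hou and Yang
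\cite{HY} obtained
\begin{equation}\label{eq:HY}
 m_3(p)\gg\left(\frac{\log p}{\log\log p}\right)^2.
\end{equation}
For fixed \(K\), a construction of \L uczak and Schoen \cite{LS} gives
\(m_K(p)\ll_K(\log p)^{\lceil\log_2K\rceil}\), and Radziejewska \cite{Rad}
proved a lower bound of the shape \(K(\log p)^{1-o(1)}\).  We know of no
earlier lower bound with exponent greater than two for any fixed \(K\).

At the other end of the range, the question is whether a small subset of
\(G_p\) can imitate a subgroup.  Konyagin (see \cite{LS}) asked whether
there is a constant \(c>0\) such that \(\nu(A)\ll|A|^{1-c}\) whenever
\(|A|<\sqrt p\).  The estimates in \cite{LS} rest on Dirichlet's
approximation theorem and apply to sets of size \(p^{o(1)}\).  Our main
result answers the question, for differences as well as sums.

\begin{theorem}\label{thm:main}
There is an absolute constant \(c>0\) such that, for every prime \(p\) and
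every nonempty \(A\subseteq G_p\),
\[
 \max\{\nu(A,A),\,\nu(A,-A)\}\leq|A|\min\{|A|,\,p/|A|\}^{-c}.
\]
In particular, \(\nu(A)\leq|A|^{1-c}\) when \(|A|\leq\sqrt p\).
\end{theorem}

The reason is that, in every Abelian group and up to polynomial losses,
only subgroups can make all sums popular.

\begin{theorem}\label{thm:general}
There is an absolute constant \(C\) with the following property.  Let
\(A,B\) be finite nonempty subsets of an Abelian group \(G\), let
\(M\geq1\), and suppose that
\[
 \nu(A,B)\geq\max\{|A|,|B|\}/M.
\]
Then there is a finite subgroup \(V\leq G\), with \(|V|\leq M^C|A|\), such
that \(A+B\) is covered by at most \(M^C\) cosets of \(V\).
\end{theorem}

The hypothesis implies \(|A+B|\leq M|A|\).  In groups of bounded torsion
the conclusion therefore follows from the polynomial Freiman--Ruzsa
theorem of Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}, with \(C\)
depending on the torsion.  In general groups, Raghavan \cite{Rag}
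describes sets of small doubling with bounds \(M^{O(\log\log M)}\), in
terms of convex coset progressions.  Under our stronger hypothesis the
bounds are polynomial and the progression disappears.  The proof uses
neither of these theorems.

Our last result concerns bounded multiplicities and is independent of the
first two.

\begin{theorem}[Exponents for fixed multiplicity]\label{thm:fixed}
Fix \(K\geq2\), and let \(k\) be the least integer with
\(\binom{2k}k\geq K\).  Then, for all sufficiently large primes \(p\),
\[
 \left(\frac{\log p}{(\log\log p)^2}\right)^k
 \ll_K m_K(p)\ll_K(\log p)^k.
\]
\end{theorem}

Thus the exponent is always an integer.  It equals \(2\) for
\(3\leq K\leq6\), then \(3\) for \(7\leq K\leq20\), then \(4\) for
\(21\leq K\leq70\), and so on.

Here is an outline of the proof of Theorem~\ref{thm:general}.  Every point
\(s\) of \(S=A+B\) is the centre of a large difference set
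\(s+U-U\subseteq S\).  This local property passes jointly to sumsets and to
their fibres.  We encode it in an entropy potential, and show that a
near-minimizer of the potential is a set whose iterated sumsets grow at
the least possible \emph{entropic} rate.  On the other hand, a sumset
contains sums with repeated terms, and these are more spread out than
independent sums.  Comparing the two forces the rate to be zero.  The
growth therefore stalls, and a fibre taken at that point is twice as
close to being a subgroup as \(S\) was.  Iteration produces \(V\).

For Theorem~\ref{thm:fixed}, we first contract the popular directions of a
set that is too small.  Its elements then split, on dense sets of
parameters, into at most \(k-1\) independent additive parts.  When the
number of parts is maximal, the representations of \(a+b\) can only
redistribute the parts of \(a\) and \(b\).  This leaves room for at most
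\(\binom{2k-2}{k-1}\) of them.

Sections~\ref{sec:admissible} and~\ref{sec:potential} develop the local
property and the potential, and Section~\ref{sec:halving} contains the
halving step.  Section~\ref{sec:fixed} treats bounded multiplicities.  The
theorems are deduced in Section~\ref{sec:conclusion}, using the
construction in Appendix~\ref{app:upper}.  Logarithms without a subscript
are natural, and all random variables have finite range.

\section{Admissible sets and their fibres}\label{sec:admissible}

In this section and the next, sets are finite nonempty subsets of one
Abelian group, and \(mS\) is the \(m\)-fold sumset of \(S\).  We use the
Pl\"unnecke--Ruzsa inequality and Ruzsa's triangle inequality
\cite[Chapter~1]{Ruzsa} in the forms
\begin{equation}\label{eq:PR}
 |B_1+\dots+B_m|\leq|X|^{1-m}\prod_{i=1}^m|X+B_i|,
 \qquad |X-X|\leq\frac{|2X|^2}{|X|}.
\end{equation}

\begin{definition}
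A set \(U\) is \emph{admissible at \(s\) in \(S\)} if
\(s+U-U\subseteq S\).  For \(s\in S\), let \(\kappa(S,s)\) be the largest
size of such a set.  Put
\[
 \kappa(S):=\min_{s\in S}\kappa(S,s),
 \qquad \delta(S):=\log\frac{|2S|}{\kappa(S)}.
\]
We call \(\delta(S)\) the \emph{defect} of \(S\).
\end{definition}

Admissibility is invariant under translating \(U\), and some translate of
an admissible set lies in \(S\).  Hence \(1\leq\kappa(S,s)\leq|S|\).  It
follows that \(\delta(S)\geq0\) and \(|2S|\leq e^{\delta(S)}|S|\).

\begin{lemma}[Sums and fibres]\label{lem:fibres}
Let \(x\in S_1+S_2\), put \(E_x=S_1\cap(x-S_2)\), and let \(s\in E_x\).
Let \(U_1\) be admissible at \(s\) in \(S_1\), and \(U_2\) at \(x-s\) in
\(S_2\).  Then \(U_1+U_2\) and \(E_x\) are admissible at \(x\) in
\(S_1+S_2\), and every nonempty set \(U_1\cap(t-U_2)\) is admissible at
\(s\) in \(E_x\).  Consequently,
\begin{equation}\label{eq:kappa}
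 \kappa(S_1+S_2,x)\,\kappa(E_x,s)\geq\kappa(S_1,s)\,\kappa(S_2,x-s).
\end{equation}
\end{lemma}

\begin{proof}
For \(U_1+U_2\), add the two inclusions.  If \(e,e'\in E_x\), then
\(x+e-e'=e+(x-e')\in S_1+S_2\).  A difference \(u\) of two elements of
\(U_1\cap(t-U_2)\) lies in both \(U_1-U_1\) and \(U_2-U_2\).  Thus
\(s+u\in S_1\) and \(x-s-u\in S_2\), so \(s+u\in E_x\).  Finally,
\(|U_1+U_2|\max_t|U_1\cap(t-U_2)|\geq|U_1||U_2|\).
\end{proof}

\begin{lemma}[From an average to a minimum]\label{lem:average}
For every set \(S\),
\[
 \kappa(2S)\sum_{s\in S}\kappa(S,s)^{-2}\geq1.
\]
\end{lemma}

\begin{proof}
Let \(x\in2S\) and \(E_x=S\cap(x-S)\).  By \eqref{eq:kappa} and
Cauchy--Schwarz,
\[
 1\leq\sum_{s\in E_x}\frac1{\kappa(E_x,s)}
 \leq\sum_{s\in E_x}\frac{\kappa(2S,x)}{\kappa(S,s)\kappa(S,x-s)}
 \leq\kappa(2S,x)\sum_{s\in S}\kappa(S,s)^{-2}.\qedhere
\]
\end{proof}

\begin{lemma}[Stalled growth]\label{lem:stall}
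If \(\kappa(4T)\leq e^\sigma\kappa(T)\), then some \(E\subseteq T\)
satisfies \(|E|\geq e^{-\sigma}\kappa(T)\) and \(\delta(E)\leq4\sigma\).
\end{lemma}

\begin{proof}
Write \(\kappa=\kappa(T)\).  Choose \(y\in4T\) with
\(\kappa(4T,y)\leq e^\sigma\kappa\), write \(y=x_1+x_2\) with
\(x_i\in2T\), and put \(E_i=T\cap(x_i-T)\).  Lemma~\ref{lem:fibres} gives
\(\kappa(2T,x_i)\leq\kappa(4T,y)\), and then
\(\kappa(E_i)\geq e^{-\sigma}\kappa\) by \eqref{eq:kappa}.  It also shows
that \(E_1+E_2\) is admissible at \(y\), so
\(|E_1+E_2|\leq e^\sigma\kappa\).  By \eqref{eq:PR},
\[
 |2E_1|\leq|E_1+E_2|^2/|E_2|\leq e^{3\sigma}\kappa.
\]
Take \(E=E_1\).
\end{proof}

\section{An entropy potential}\label{sec:potential}

Write \(\sH\) for Shannon entropy, \(\sI\) for mutual information, and
\(\sU_S\) for a uniform element of \(S\).  A \emph{conditioned variable}
\(\bX=(X\mid\xi)\) is a group-valued random variable \(X\) together with
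an auxiliary random variable \(\xi\), and \(\sH(\bX):=\sH(X\mid\xi)\).
Only the distribution of the conditional law of \(X\) will matter.
Ordinary random variables are the case of constant \(\xi\).

Given \(\bX=(X\mid\xi)\) and \(\bY=(Y\mid\eta)\), realize them
independently and define
\[
 \bX\oplus\bY:=(X+Y\mid\xi,\eta),\qquad
 d(\bX,\bY):=\sH(\bX\oplus\bY)-\tfrac12\sH(\bX)-\tfrac12\sH(\bY).
\]
Abbreviate \(d(\bX,\bX)\) to \(d(\bX)\).  We have
\begin{equation}\label{eq:distance}
 |\sH(\bX)-\sH(\bY)|\leq2d(\bX,\bY),\qquad
 d(\bX,\bZ)\leq d(\bX,\bY)+d(\bY,\bZ).
\end{equation}
The first inequality holds because adding an independent variable does not
decrease entropy.  The second follows from this fact and the
Kaimanovich--Vershik inequality \cite{KV},
\[
 \sH(X+Y+Z)+\sH(Y)\leq\sH(X+Y)+\sH(Y+Z),
\]
valid for independent \(X,Y,Z\).

If \((X',\xi')\) is an independent copy of \((X,\xi)\), put
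\[
 \bX^+:=\bX\oplus\bX,\qquad \bX^-:=(X\mid X+X',\xi,\xi').
\]
The chain rule gives
\begin{equation}\label{eq:plusminus}
 \sH(\bX^\pm)=\sH(\bX)\pm d(\bX).
\end{equation}
We write \(\bX^{(j)}\) for the sum of \(2^j\) independent copies of
\(\bX\).  The next lemma is a form of the fibring inequality of
\cite{GGMT1}.

\begin{lemma}[Fibring]\label{lem:fibring}
Let \((X_1,X_2,\xi)\) and \((Y_1,Y_2,\eta)\) be independent triples.  Put
\[
 \bX_i=(X_i\mid\xi),\quad \bX_+=(X_1+X_2\mid\xi),\quad
 \bX_-=(X_1\mid X_1+X_2,\xi),
\]
and use the same notation for \(Y\).  Then
\begin{equation}\label{eq:fibring-H}
 \sH(\bX_+\oplus\bY_+)+\sH(\bX_-\oplus\bY_-)
 \leq\sH(\bX_1\oplus\bY_1)+\sH(\bX_2\oplus\bY_2),
\end{equation}
and
\begin{multline}\label{eq:fibring}
 d(\bX_+,\bY_+)+d(\bX_-,\bY_-)\leq d(\bX_1,\bY_1)+d(\bX_2,\bY_2)\\
 +\tfrac12\sI(X_1;X_2\mid\xi)+\tfrac12\sI(Y_1;Y_2\mid\eta).
\end{multline}
In particular, for all conditioned variables \(\bX,\bY\),
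\begin{equation}\label{eq:fibring-iid}
 d(\bX^+,\bY^+)+d(\bX^-,\bY^-)\leq2d(\bX,\bY).
\end{equation}
\end{lemma}

\begin{proof}
Let \(W=X_1+X_2+Y_1+Y_2\).  Conditionally on \((\xi,\eta)\),
\begin{align*}
 \sH(X_1+Y_1)+\sH(X_2+Y_2)&\geq\sH(W)+\sH(X_1+Y_1\mid W)\\
 &\geq\sH(W)+\sH(X_1+Y_1\mid X_1+X_2,Y_1+Y_2).
\end{align*}
This is \eqref{eq:fibring-H}.  To obtain \eqref{eq:fibring}, use
\(\sH(\bX_+)+\sH(\bX_-)=\sH(\bX_1)+\sH(\bX_2)-\sI(X_1;X_2\mid\xi)\) and
its analogue for \(Y\).
\end{proof}

\begin{definition}
For a conditioned variable \(\bZ\) and a point \(s\in S\), put
\[
 \lambda_{\bZ}(S,s):=\min_X\{\sH(X\oplus\bZ)-\sH(X)\},
\]
where \(X\) ranges over the random variables whose support is admissible
at \(s\) in \(S\).  The \emph{potential} of \(S\) relative to \(\bZ\) is
\[
 \tau(S,\bZ):=\log\sum_{s\in S}e^{2\lambda_{\bZ}(S,s)}-\sH(\bZ).
\]
\end{definition}

The minimum is attained, since we may translate the support of \(X\) into
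\(S\).

\begin{proposition}\label{prop:potential}
Write \(\tau=\tau(S,\bZ)\).
\begin{enumerate}
\item[(a)] Some \(X\) supported in \(S\) has \(d(X,\bZ)\leq\tau/2\).  In
particular, \(\tau\geq0\).
\item[(b)] One has \(\log|S|\leq\sH(\bZ)+\tau\) and
\(\log\kappa(2S)\geq\sH(\bZ)-\tau\).
\item[(c)] One has \(\tau(S,\sU_S)\leq2\delta(S)\).
\item[(d)] There is a set \(E\) with
\(\tau(2S,\bZ^+)+\tau(E,\bZ^-)\leq2\tau\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(\lambda=\min_s\lambda_{\bZ}(S,s)\geq0\), and let \(X\), supported in
\(S\), attain this value.  Then
\[
 \tau\geq\log|S|+2\lambda-\sH(\bZ)
 \geq\sH(X)+2\lambda-\sH(\bZ)=2d(X,\bZ).
\]
This proves (a) and the first part of (b).  The second part follows from
Lemma~\ref{lem:average}, because
\(\lambda_{\bZ}(S,s)\geq\sH(\bZ)-\log\kappa(S,s)\).  For (c), take \(X\)
uniform on a largest admissible set; this gives
\(\lambda_{\sU_S}(S,s)\leq\delta(S)\).

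For (d), let \(x\in2S\) and \(s\in E_x=S\cap(x-S)\).  Choose independent
minimizers \(X_1,X_2\) at \(s\) and \(x-s\).  Apply \eqref{eq:fibring-H}
with \(\bY_1,\bY_2\) independent copies of \(\bZ\), and subtract
\(\sH(X_1)+\sH(X_2)=\sH(X_1+X_2)+\sH(X_1\mid X_1+X_2)\).  By
Lemma~\ref{lem:fibres}, the support of \(X_1+X_2\) is admissible at \(x\)
in \(2S\), and that of each \((X_1\mid X_1+X_2=t)\) is admissible at \(s\)
in \(E_x\).  Therefore
\[
 \lambda_{\bZ^+}(2S,x)+\lambda_{\bZ^-}(E_x,s)
 \leq\lambda_{\bZ}(S,s)+\lambda_{\bZ}(S,x-s).
\]
Exponentiating and summing, we obtain
\[
 \sum_{x\in2S}e^{2\lambda_{\bZ^+}(2S,x)}
 \sum_{s\in E_x}e^{2\lambda_{\bZ^-}(E_x,s)}
 \leq\Bigl(\sum_{s\in S}e^{2\lambda_{\bZ}(S,s)}\Bigr)^2.
\]
Let \(E\) be a fibre \(E_x\) with the smallest inner sum, and use
\(\sH(\bZ^+)+\sH(\bZ^-)=2\sH(\bZ)\).
\end{proof}

\section{Halving the defect}\label{sec:halving}

\begin{proposition}[Defect halving]\label{prop:halving}
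There is an absolute constant \(C_0\) such that, for every finite nonempty
subset \(S\) of an Abelian group with \(\delta(S)>0\), there is a finite
nonempty set \(E\) in the same group with
\[
 \delta(E)\leq\tfrac12\delta(S),\qquad d(\sU_E,\sU_S)\leq C_0\delta(S).
\]
\end{proposition}

\begin{proof}
Suppose not.  For each \(n\), let \(S_n\) be a counterexample with
\(C_0=n\), and put \(\delta_n=\delta(S_n)\).

\step{Step 1: passage to a limit.}
Fix a nonprincipal ultrafilter on \(\mathbb N\).  For the rest of this
proof, a set or conditioned variable means a sequence of such objects,
whose \(n\)th term lives in the group containing \(S_n\).  Operations are
performed termwise.  The \emph{normalized value} of a real sequence
\((x_n)\) is the limit of \(x_n/\delta_n\) along the ultrafilter, taken in
\([-\infty,\infty]\).  Write \(\bar d,\bar\tau,\bar\delta,\bar\sI\) for
the normalized values of \(d,\tau,\delta,\sI\).  Write
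\(h(\bX)\), \(\ell(T)\), \(\rho(T)\) for those of
\[
 \sH(\bX_n)-\log|S_n|,\qquad \log\frac{|T_n|}{|S_n|},\qquad
 \log\frac{\kappa(T_n)}{|S_n|},
\]
respectively.  The inequalities of the preceding sections contain no
additive constants, so they hold for these quantities.

Let \(\sU=(\sU_{S_n})\), and call \(\bX\) \emph{bounded} if
\(\bar d(\bX,\sU)<\infty\).  By \eqref{eq:distance}, bounded variables
have finite \(h\) and finite mutual distances.  Since
\(\bar d(\sU)\leq1\), both \(h(\sU^+\oplus\sU)\) and
\(h(\sU^-\oplus\sU)\) are at most \(2\), while \(h(\sU^\pm)\geq-1\).  So
\(\sU\) and \(\sU^\pm\) are bounded.  We need two closure properties.
\begin{enumerate}
\item[(i)] In Lemma~\ref{lem:fibring}, if \(\bX_1,\bX_2\) are bounded and
\(\bar\sI(X_1;X_2\mid\xi)<\infty\), then \(\bX_+\) and \(\bX_-\) are
bounded.
\item[(ii)] Suppose that \(T\) supports a bounded variable \(X\) and that
\(\ell(2T)<\infty\).  If \(m\) is fixed and \(E\subseteq mT\) has
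\(\ell(E)>-\infty\), then \(\sU_E\) is bounded.
\end{enumerate}
For (i), apply \eqref{eq:fibring} with \(Y_1,Y_2\) independent copies of
\(\sU\).  For (ii), note that \(\ell(T)\geq h(X)>-\infty\).  Thus
\(\ell((m+1)T)<\infty\) by \eqref{eq:PR}, and so
\(\bar d(X,\sU_E)<\infty\).

Define
\[
 D:=\inf\bar d(\bX,\bY),\qquad \tau_*:=\inf\bar\tau(T,\bZ),
\]
where \(\bX,\bY,\bZ\) range over bounded variables and \(T\) over all
sets.  Then \(0\leq D\leq1\), and \(0\leq\tau_*\leq2\) by
Proposition~\ref{prop:potential}.  For bounded \(\bZ\), inequality
\eqref{eq:fibring-iid} and Proposition~\ref{prop:potential}(d) give
\begin{equation}\label{eq:excess}
 \begin{aligned}
 \bar d(\bZ^\pm)-D&\leq2(\bar d(\bZ)-D),\\
 \bar\tau(2T,\bZ^+)-\tau_*&\leq2(\bar\tau(T,\bZ)-\tau_*),
 \end{aligned}
\end{equation}
while \eqref{eq:plusminus} gives
\begin{equation}\label{eq:least-growth}
 h(\bZ^{(j)})\geq h(\bZ)+jD.
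\end{equation}
Applying \eqref{eq:fibring} to independent copies of \((\bX,\bY)\) and
\((\bY,\bX)\) yields \(\bar d(\bX\oplus\bY)+D\leq2\bar d(\bX,\bY)\).
Hence \(D\) is also the infimum of \(\bar d(\bY)\) over bounded \(\bY\).

\step{Step 2: approaching both infima at once.}
We claim that, for every \(\eps>0\), there are a set \(T\) and a bounded
\(\bZ\) with
\begin{equation}\label{eq:both}
 \bar\tau(T,\bZ)\leq\tau_*+\eps,\qquad \bar d(\bZ)\leq D+\eps.
\end{equation}
We define random triples \((T_j,\bZ_j,\bY_j)\), with \(\bZ_j,\bY_j\)
bounded, and put
\[
 e_j:=(\bar\tau(T_j,\bZ_j)-\tau_*)+(\bar d(\bY_j)-D).
\]
Both summands are nonnegative.  Start from a triple with
\(e_0\leq\eps/4\).  At each stage, toss a fair coin and pass either to
\((2T_j,\bZ_j^+,\bY_j^+)\) or to \((E,\bZ_j^-,\bY_j^-)\), where \(E\) is
supplied by Proposition~\ref{prop:potential}(d).  That proposition and
\eqref{eq:fibring-iid} show that
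\[
 \mathbb Ee_j\leq\eps/4,\qquad
 \mathbb E\,\bar d(\bZ_j,\bY_j)\leq\bar d(\bZ_0,\bY_0).
\]
By \eqref{eq:plusminus}, the sequence \(h(\bZ_j)-h(\bY_j)\) is a
martingale with increments \(\pm(\bar d(\bZ_j)-\bar d(\bY_j))\).  It is
bounded in \(L^1\) by \eqref{eq:distance}, so it converges almost surely
and its increments tend to zero.  For large \(j\), therefore,
\(|\bar d(\bZ_j)-\bar d(\bY_j)|\leq\eps/2\) with probability greater than
\(1/2\).  Also \(e_j\leq\eps/2\) with probability at least \(1/2\).  An
outcome in both events gives \eqref{eq:both}.

\step{Step 3: sumsets with the least rate of growth.}
Fix \(J\geq1\), take \(\eps=2^{-J-1}\) in \eqref{eq:both}, and write
\(h_0=h(\bZ)\).  Iterating \eqref{eq:excess} gives
\[
 \bar\tau(2^jT,\bZ^{(j)})\leq2+2^j\eps,\qquad
 h(\bZ^{(j)})\leq h_0+jD+2^j\eps.
\]
By Proposition~\ref{prop:potential}(b),
\begin{equation}\label{eq:growth}
 \rho(2T)\geq h_0-3,\qquad
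 \ell(2^jT)\leq h_0+jD+3\quad(0\leq j\leq J).
\end{equation}
By Proposition~\ref{prop:potential}(a), the set \(T\) supports a bounded
variable, so property (ii) applies to it.

\step{Step 4: the rate is zero.}
Put \(N=2^{10}\), and let \(\eps>0\) be arbitrary.  In this step implied
constants are absolute.  With \(T\) as in Step~3, the uniform variable on
\(2^jT\) is bounded.  Hence the numbers
\[
 \ell(2^{j+1}T)-\ell(2^jT)-D\qquad(1\leq j<J)
\]
are nonnegative.  By \eqref{eq:growth} their sum is at most \(7\).  If
\(J\) is large enough, some \(2N\) consecutive ones have sum at most
\(\eps\).  Let \(Q=2^jT\) be the set at the start of this run, and put
\(Y=\sU_Q\) and \(q=\ell(Q)\).  Together with \eqref{eq:least-growth}, this
gives
\begin{equation}\label{eq:flat}
 q+iD\leq h(Y^{(i)})\leq\ell(2^iQ)\leq q+iD+\eps\qquad(0\leq i\leq2N).
\end{equation}

Take independent copies \(Y_v\) of \(Y\), indexed by \(v\in\{0,1\}^N\),
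and define
\[
 W=\sum_vY_v,\qquad L_r=\sum_{v:\,v_r=1}Y_v\quad(1\leq r\leq N).
\]
Each \((L_r\mid W)\) is a copy of \(\mathbf F:=(Y^{(N-1)})^-\).  By
\eqref{eq:flat} and \eqref{eq:excess},
\begin{equation}\label{eq:F}
 h(\mathbf F)=q+(N-2)D+O(\eps),\qquad \bar d(\mathbf F)\leq D+O(\eps).
\end{equation}

Fix \(r\), and consider the \(2^{N-1}\) sums \(Y_v+Y_{v'}\) in which \(v\)
and \(v'\) differ only in coordinate \(r\).  They determine \(W\) and every
\(L_t\) with \(t\neq r\).  The variable \(L_r\) conditioned on all these
sums is a copy of \((Y^-)^{(N-1)}\), and
\[
 h\bigl((Y^-)^{(N-1)}\bigr)\geq h(Y^-)+(N-1)D\geq q+(N-2)D-\eps.
\]
Comparison with \eqref{eq:F} shows that
\[
 \bar\sI(L_1+\dots+L_{r-1};L_r\mid W)=O(\eps).
\]

Put \(\mathbf P_r=(L_1+\dots+L_r\mid W)\), and let \(\mathbf R_r\) be the
sum of \(r\) independent copies of \(\mathbf F\).  For \(r\geq2\), apply
\eqref{eq:fibring} to the triple \((L_1+\dots+L_{r-1},L_r,W)\) and to
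independent copies of \(\mathbf R_{r-1}\) and \(\mathbf F\).  By (i) and
induction, all the variables that occur are bounded.  The distance between
the two fibres is therefore at least \(D\), and
\[
 \bar d(\mathbf P_r,\mathbf R_r)+D
 \leq\bar d(\mathbf P_{r-1},\mathbf R_{r-1})+\bar d(\mathbf F)+O(\eps).
\]
Since \(\bar d(\mathbf P_1,\mathbf R_1)=\bar d(\mathbf F)\), we obtain
\(\bar d(\mathbf P_N,\mathbf R_N)\leq D+O(\eps)\).  Now
\(\mathbf R_N=\mathbf F^{(10)}\), so \eqref{eq:distance} and
\eqref{eq:least-growth} give
\begin{equation}\label{eq:P-lower}
 h(\mathbf P_N)\geq h(\mathbf F)+10D-2D-O(\eps)=q+(N+6)D-O(\eps).
\end{equation}

For an upper bound, write \(|v|=v_1+\dots+v_N\) and observe that
\[
 L_1+\dots+L_N-\frac N2W=\sum_v\Bigl(|v|-\frac N2\Bigr)Y_v.
\]
The integer coefficients on the right sum to zero.  Their mean square is
\(N/4\), so their absolute values sum to at most
\(2^N\sqrt N/2=2^{N+4}\).  The right side thus lies in
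\(2^{N+3}Q-2^{N+3}Q\).  By \eqref{eq:PR} and \eqref{eq:flat},
\[
 h(\mathbf P_N)\leq2\ell(2^{N+4}Q)-\ell(2^{N+3}Q)\leq q+(N+5)D+2\eps.
\]
With \eqref{eq:P-lower} this gives \(D=O(\eps)\).  Hence \(D=0\).

\step{Step 5: extracting the new set.}
Apply Step~3 with \(J=101\).  Since \(D=0\), we have \(\rho(2T)\geq h_0-3\)
and \(\rho(2^{101}T)\leq h_0+3\).  The sequence \(\rho(2^jT)\) is
nondecreasing by Lemma~\ref{lem:fibres}.  So some odd \(j\leq99\)
satisfies
\[
 \rho(2^{j+2}T)-\rho(2^jT)\leq\tfrac6{50}.
\]
Lemma~\ref{lem:stall} supplies \(E\subseteq2^jT\) with
\(\bar\delta(E)\leq24/50\) and \(\ell(E)\geq h_0-4\).  By (ii), \(\sU_E\)
is bounded.  There are therefore indices \(n\) for which
\(\delta(E_n)\leq\delta_n/2\) and \(d(\sU_{E_n},\sU_{S_n})\leq n\delta_n\).
This contradicts the choice of \(S_n\).
\end{proof}

\section{Bounded multiplicities and additive decompositions}
\label{sec:fixed}

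This section proves the following estimate.

\begin{proposition}\label{prop:fixed}
Fix \(k\geq1\), and put \(K=\binom{2k-2}{k-1}+1\).  If \(A\subseteq G_p\)
has \(\nu(A)\geq K\) and \(n=|A|\), then
\(\log p\ll_kn^{1/k}(\log n)^2\).
\end{proposition}

We use Dirichlet's theorem in this form: if \(Q\) is a positive integer and
\(Q^{|\Gamma|}<p\), then a nonzero dilate of \(\Gamma\subseteq G_p\) lies in
\((-p/Q,p/Q)\).  A subset of \((-p/4,p/4)\) has \(\nu=1\), as one sees by
doubling its largest element.  Hence \(p\leq4^n\).

Suppose that the proposition fails along a sequence of pairs \((p,A)\),
whose index we suppress.  Then \(n\to\infty\), and there are integers
\(\omega\to\infty\) such that
\begin{equation}\label{eq:omega}
 \omega^4n^{1/k}(\log n)^2=o(\log p).
\end{equation}
Again fix a nonprincipal ultrafilter.  All objects below may depend on the
index, except those called fixed.  Limits are taken along the ultrafilter,
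and assertions are required to hold on a set of indices belonging to it.

\subsection{Clusters and collision maps}

For \(\Gamma\subseteq G_p\), put
\[
 P(\Gamma,R):=\Bigl\{\sum_{\gamma\in\Gamma}c_\gamma\gamma:
 c_\gamma\in\mathbb Z,\ |c_\gamma|\leq R\Bigr\}.
\]
Join two elements of \(A\) if their difference lies in \(P(\Gamma,R)\).
Call the components \emph{clusters}, and let \(N\) be their number.

Begin with \(\Gamma=\varnothing\) and \(R=1\).  A \emph{round} adds at most
\(\omega N^{1/k}\) elements to \(\Gamma\) and multiplies \(R\) by
\(n^\omega\), in such a way that at most \((1-1/\omega)N\) clusters remain.
Perform rounds as long as possible.  There are at most \(\omega\log n\) of
them, and summing a geometric series shows that at the end
\[
 |\Gamma|\leq k\omega^2n^{1/k},\qquad \log R\leq\omega^2(\log n)^2.
\]
From now on \(\Gamma,R,N\) have their final values.  Let
\(\Omega\subseteq A\) contain one element of each cluster.

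A \emph{box} is a set \(P(\Gamma\cup\Gamma',n^CR)\) with
\(|\Gamma'|\leq CN^{1/k}\), where \(C\) is a fixed positive integer.  Each
of the following is contained in a box: any single element, the sum of a
fixed number of boxes, and the sum of \(n^{O(1)}\) copies of one box.
Since no further round is possible, every box \(P\) satisfies
\begin{equation}\label{eq:isolated}
 \bigl|\{a\in\Omega:a-a'\in P\text{ for some }
 a'\in\Omega\setminus\{a\}\}\bigr|\leq2N/\omega=o(N).
\end{equation}
For functions with values in \(G_p\), write \(f\equiv g\) if all values of
\(f-g\) lie in one box.

\begin{lemma}[Collision maps]\label{lem:collisions}
There are bijections \(\sigma_1,\dots,\sigma_K\) of \(\Omega^2\) which take
distinct values at every point and which preserve the sum of the two
coordinates up to \(\equiv\).  Moreover, \(N\to\infty\).
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, we have \(|\Gamma|\leq n\) and
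\((n^4R)^{|\Gamma|}<p\).  After a dilation we may therefore assume that
\(P(\Gamma,nR)\subseteq(-p/n^2,p/n^2)\).  This gives each nonzero element
of \(P(\Gamma,nR)\) a sign.  All differences within a cluster lie in
\(P(\Gamma,nR)\).

Start at any \(s\in A+A\), and add positive elements of \(P(\Gamma,nR)\)
for as long as one can remain in \(A+A\).  A walk of \(n^2\) steps would
visit \(n^2+1\) distinct residues.  So the walk stops, at some
\(s'\in s+P(\Gamma,n^3R)\).  If \(s'=a+b=a'+b'\) with distinct \(a,a'\) in
one cluster, then both of \(s'\pm(a-a')\) lie in \(A+A\), and the walk could
continue.  Thus the representations of \(s'\) have their first terms in at
least \(K\) different clusters.

Join two pairs in \(\Omega^2\) if their sums differ by an element of
\(P(\Gamma,n^4R)\).  Replacing the terms in the representations of \(s'\)
by their representatives in \(\Omega\), we see that each component has at
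least \(K\) pairs.  Within a component, sums differ by elements of
\(P(\Gamma,n^6R)\).  Choose a permutation acting as a single cycle on each
component, and let \(\sigma_t\) be its \(t\)th power.

Finally, \(N\geq K\geq2\).  If \(N\) were bounded, then \(\Omega-\Omega\)
would lie in a box, contrary to \eqref{eq:isolated}.
\end{proof}

\subsection{Additivity of collisions}

A subset of a finite set is \emph{dense} if its relative size has a
positive limit.  A map \(E\to F\) is \emph{spread} if each of its fibres has
\(O(|E|/|F|)\) elements.  This property survives restriction to a dense
subset.  Products below have a fixed number of finite factors.

\begin{lemma}\label{lem:constant}
Let \(E\subseteq\cX_1\times\dots\times\cX_s\) be dense, and let
\(u:E\to G_p\).  Suppose that, for each \(i\), we have \(u\equiv u_i\) for
a function \(u_i\) not involving the \(i\)th coordinate.  Then
\(u\equiv0\) on a dense subset of \(E\).
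\end{lemma}

\begin{proof}
Let \(E\) have density \(\theta\), and take independent uniform points
\(x,x'\) of the product.  By \(s\) applications of Cauchy--Schwarz, all
\(2^s\) points of \(\prod_i\{x_i,x_i'\}\) lie in \(E\) with probability at
least \(\theta^{2^s}\).  On this event, changing one coordinate at a time
gives \(u(x)\equiv u(x')\).  Now fix a suitable \(x'\).
\end{proof}

\begin{lemma}[Additivity]\label{lem:additive}
Let \(E\subseteq\cX_1\times\dots\times\cX_s\) be dense, and let
\((g,g'):E\to\Omega^2\) be spread.  If \(g+g'\equiv\sum_i\phi_i(x_i)\) for
some functions \(\phi_i\), then there are functions \(g_i\) such that
\(g\equiv\sum_ig_i(x_i)\) on a dense subset of \(E\).
\end{lemma}

\begin{proof}
It suffices to treat two factors.  Indeed, apply that case successively to
each \(\cX_i\) and the product of the remaining factors.  On a dense set,
each \(g-g_i(x_i)\) is then congruent to a function not involving \(x_i\),
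and Lemma~\ref{lem:constant} applies to \(g-\sum_ig_i\).  So let
\(E\subseteq\cX\times\cY\), and suppose that \(g+g'-\phi(x)-\psi(y)\) takes
its values in the box \(P(\Gamma_1,R_1)\).

\step{Step 1: choosing a scale.}
Let \(\zeta=\sum_{\gamma\in\Gamma_1}c_\gamma\gamma\), where the \(c_\gamma\)
are independent uniform integers in \([-n^4R_1,n^4R_1]\).  Let \(Z_m\) be a
sum of \(m\) independent copies of \(\zeta\).  Since \(|\Gamma_1|=O(n)\),
translation by an element of \(P(\Gamma_1,nR_1)\) changes the law of
\(Z_m\) by \(O(n^{-2})\) in total variation.  As \(\log p=O(n)\), Fano's
inequality gives
\begin{equation}\label{eq:noise}
 \sH(w+Z_m)\leq\sH(Z_m)+1
\end{equation}
for every random \(w\in P(\Gamma_1,nR_1)\) independent of \(Z_m\).

Let \(S_m\), independent of \(Z_m\), be a sum of \(m\) independent uniform
elements of \(\Omega\), and put \(I_m=\sI(S_m;S_m+Z_m)\).  Then
\(I_1\leq\log N\), and \(I_{2m}\leq2I_m\) by data processing.  Over powers
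of two, the nonnegative numbers \(I_m/m-I_{2m}/(2m)\) thus sum to at most
\(\log N\).  We can therefore choose \(m\) with
\[
 N^{1/(2k)}\leq m\leq N^{1/k},\qquad 2I_m-I_{2m}=O(m).
\]

\step{Step 2: hiding permutations in a uniform sample.}
Since \((g,g')\) is spread, there is a fixed \(\beta>0\) for which a uniform
element of \(\Omega^2\) can be generated as follows.  With probability
\(\beta\), choose \((x,y)\) uniformly in \(E\), output \((g,g')(x,y)\), and
call the sample \emph{marked}.  Otherwise use the residual distribution.
Generate \(m\) samples independently, and let \(S\) and \(S'\) be the sums
of their first and second coordinates.  These are independent copies of
\(S_m\).

Let \(q\) be a large fixed integer, and group the marked samples into
blocks of size \(q\), with fewer than \(q\) left over.  For each block \(b\),
choose an independent uniform permutation \(\pi_b\), and label the points of
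\(E\) in that block as \((x_i,y_{\pi_b(i)})\), \(1\leq i\leq q\).  Let
\(\cF\) record the marks, the samples outside the blocks, and the lists
\(\mathbf x=(x_i)\) and \(\mathbf y=(y_i)\) of every block.  Given \(\cF\),
the permutations are independent.

The data \(\cF\) determine \(S+S'\) up to an element of
\(P(\Gamma_1,mR_1)\).  Let \(Z,Z'\) be copies of \(Z_m\), independent of
each other and of everything else.  By \eqref{eq:noise},
\[
 \sI(\cF;S+Z,S'+Z')\geq\sI(\cF;S+S'+Z+Z')\geq I_{2m}-1.
\]
On the other hand, \(\sI(\cF,(\pi_b)_b;S+Z,S'+Z')=2I_m\).  Hence
\[
 \sI((\pi_b)_b;S+Z\mid\cF)=O(m).
\]
For each value of \(\cF\), independence shows that the information about
all the permutations is at least the sum of the informations about the
individual ones.  The expected number of blocks is at least
\(\beta m/q-1\), and \(m\to\infty\).  We may therefore fix the marks, one
block \(b\), and all the recorded data outside that block, so that
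\[
 \sI(\pi_b;S+Z\mid\mathbf x,\mathbf y)=O(q).
\]
Here \(\mathbf x,\mathbf y\) are the lists of block \(b\), and the implied
constant does not depend on \(q\).

\step{Step 3: two permutations with the same sum.}
The triple \((\mathbf x,\mathbf y,\pi_b)\) is uniform on \(|E|^qq!\) values,
so
\[
 \sH(\pi_b\mid\mathbf x,\mathbf y)\geq\log q!-O(q).
\]
Fix \(q\) so large that \(\sH(\pi_b\mid\mathbf x,\mathbf y,S+Z)\geq1\).
Outside block \(b\), at most \(qm\) elements of \(\Omega\) can now
contribute to \(S\).  Consequently
\(S+Z\equiv\sum_ig(x_i,y_{\pi_b(i)})\).  With probability at least
\(1/\log q!\), the lists therefore admit two distinct permutations
\(\pi,\pi'\) such that
\begin{equation}\label{eq:permutations}
 \sum_ig(x_i,y_{\pi(i)})\equiv\sum_ig(x_i,y_{\pi'(i)}),
\end{equation}
with all the displayed arguments in \(E\).

The law of \((\mathbf x,\mathbf y)\) has bounded density with respect to
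the uniform law on \(\cX^q\times\cY^q\).  So \eqref{eq:permutations} holds
on a dense set for one fixed pair \(\pi\neq\pi'\).  Choose \(i\) with
\(\pi(i)\neq\pi'(i)\), and fix all variables except \(x_i\) and
\(y_{\pi(i)}\), retaining a dense set.  The only term in
\eqref{eq:permutations} involving both remaining variables is
\(g(x_i,y_{\pi(i)})\).  Solving for this term proves the lemma.
\end{proof}

\subsection{The number of parts}

Call \(f_i:\cX_i\to G_p\) \emph{diffuse} if no box has a dense preimage.
Given a dense \(E\subseteq\prod_j\cX_j\) and a function \(f_i\), we can
replace \(\cX_i\) by a dense subset, keeping \(E\) dense, so that \(f_i\) is
either diffuse or \(\equiv0\).  To do so, first retain the \(x_i\) whose
sections of \(E\) have at least half the average size.  If \(f_i\) is not
diffuse there, pass to the dense preimage of a box.  Both alternatives
survive further dense restrictions.

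\begin{definition}
A \emph{decomposition} is a spread map \(f:E\to\Omega\), defined on a dense
subset of a product \(\prod_i\cX_i\), together with a relation
\(f\equiv\sum_if_i(x_i)\) in which each \(f_i\) is diffuse or \(\equiv0\).
Its \emph{support} is the set of \(i\) for which \(f_i\) is diffuse, and its
\emph{rank} is the size of the support.
\end{definition}

\begin{lemma}\label{lem:rank}
Every decomposition has rank at most \(k-1\).
\end{lemma}

\begin{proof}
Suppose that the rank is \(r\geq k\).  After fixing the other coordinates
suitably, we may assume that \(E\) is a dense subset of
\(\cX_1\times\dots\times\cX_r\), of density \(\theta\), and that every
\(f_i\) is diffuse.  Put \(m=\lceil(2N/\theta)^{1/r}\rceil=O(N^{1/k})\).
Sample independent uniform elements \(x_{i,j}\in\cX_i\), \(1\leq j\leq m\).

These samples form a grid indexed by \(\{1,\dots,m\}^r\).  On average,
\(\theta m^r\geq2N\) indices give a point of \(E\).  At most \(N\) of them
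have an \(f\)-value shared by no other such index.  By symmetry, with
probability at least \(\theta/2\), the index \((1,\dots,1)\) gives a point
of \(E\) and shares its value with another index.  In that case, for some
nonempty \(J\),
\[
 \sum_{i\in J}f_i(x_{i,1})\equiv\sum_{i\in J}f_i(x_{i,j_i}),
 \qquad j_i\geq2.
\]
Fix \(J\), an element \(i\in J\), and all samples except \(x_{i,1}\), so that
the event retains probability bounded away from zero.  Adding the \(O(m)\)
values of the functions at the fixed samples as generators gives a box whose
preimage under \(f_i\) is dense.  This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
A dense restriction of the identity map of \(\Omega\) is a decomposition.
Choose a decomposition \(f:E\to\Omega\) of maximum rank \(r\leq k-1\).  For
\((x,y)\in E\times E\), put
\[
 (a_t,b_t):=\sigma_t(f(x),f(y))\qquad(1\leq t\leq K).
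\]
Each of these maps to \(\Omega^2\) is spread, and
\begin{equation}\label{eq:conservation}
 a_t+b_t\equiv\sum_if_i(x_i)+\sum_if_i(y_i).
\end{equation}
Apply Lemma~\ref{lem:additive} for each \(t\), and make finitely many
further dense restrictions.  We may then assume that all the \(a_t\) and
\(b_t\) are decompositions on a common dense set.  Denote their supports by
\(I_t\) and \(J_t\).

The right side of \eqref{eq:conservation} has \(2r\) diffuse terms.  The
coordinate of each belongs to \(I_t\cup J_t\).  Otherwise, fixing all other
coordinates would place that term in a box on a dense set.  By maximality,
\(|I_t|,|J_t|\leq r\).  Hence \(I_t\) and \(J_t\) partition these \(2r\)
coordinates into two sets of size \(r\).

Since \(K>\binom{2r}r\), there are \(t\neq u\) with \(I_t=I_u\) and
\(J_t=J_u\).  The function \(a_t-a_u\equiv b_u-b_t\) is congruent both to a
function of the coordinates in \(I_t\) and to a function of those in
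\(J_t\).  By Lemma~\ref{lem:constant}, we have \(a_t\equiv a_u\) and
\(b_t\equiv b_u\) on a dense set.  At every point, however,
\((a_t,b_t)\neq(a_u,b_u)\).  As \(a_t\) and \(b_t\) are spread, this
contradicts \eqref{eq:isolated}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put \(S=A+B\) and \(\delta=\delta(S)\).  Lemma~\ref{lem:fibres} gives
\(\kappa(S)\geq\nu(A,B)\geq|A|/M\).  Counting pairs gives
\(|S|\leq M\min\{|A|,|B|\}\).  By \eqref{eq:PR}, we have
\(|2A|\leq M^2|A|\), and then \(|2S|\leq M^6|A|\).  Hence
\(\delta\leq7\log M\).

Apply Proposition~\ref{prop:halving} repeatedly, starting from \(S\), until
reaching a set \(E\) with \(\delta(E)<\log(3/2)\).  Let \(V\) be the
stabilizer of \(2E\).  Kneser's theorem \cite[Theorem~5.5]{TV} states that
\(|2E|\geq2|E+V|-|V|\).  Since \(|2E|<\frac32|E|\), the set \(E\) lies in
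one coset of \(V\), and \(2E\) is a coset.  Thus
\(d(\sU_E,\sU_V)=\frac12\log(|V|/|E|)\leq\delta\).  The distances incurred
in the iteration are bounded by a geometric series, so
\[
 d(\sU_S,\sU_V)\leq C_1\delta,\qquad C_1:=2C_0+1.
\]

By \eqref{eq:distance}, \(\bigl|\log(|V|/|S|)\bigr|\leq2C_1\delta\), which
gives the required bound for \(|V|\).  The identity
\[
 d(\sU_S,\sU_V)=\sH(\sU_S\bmod V)+\tfrac12\log(|V|/|S|)
\]
now gives \(\sH(\sU_S\bmod V)\leq2C_1\delta\).  Some coset of \(V\)
therefore contains a subset \(S'\subseteq S\) with
\(|S'|\geq e^{-2C_1\delta}|S|\).  If \(S\) meets \(t\) cosets, then
\(t|S'|\leq|S+S'|\leq e^\delta|S|\).  Hence \(t\leq M^{7(2C_1+1)}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with \(B=\pm A\) and \(M=|A|/\nu(A,B)\).
If \(V=\{0\}\), then \(|A|\leq M^C\).  If \(V=G_p\), then
\(p/|A|\leq M^C\).  Take \(c=1/C\).
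\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The upper bound is Proposition~\ref{prop:upper} below.  It shows that
\(n=m_K(p)\) satisfies \(\log n\ll_K\log\log p\).  Since
\(K>\binom{2k-2}{k-1}\), Proposition~\ref{prop:fixed} gives
\(\log p\ll_Kn^{1/k}(\log\log p)^2\), which is the lower bound.
\end{proof}

\begin{remark}[Scope of the results]
The limiting arguments give no numerical values for \(c\), for \(C\), or for
the constant in the lower bound of Theorem~\ref{thm:fixed}.  That theorem
determines the exponent but leaves a power of \(\log\log p\) between the two
bounds.  For \(3\leq K\leq6\), its lower bound is weaker than \eqref{eq:HY}
by such a power; for \(K\geq7\), it is stronger by a power of \(\log p\).
\end{remark}

\begin{remark}[Sources of the methods]
The alternation between sums and fibres comes from \cite{GGMT1}.  The use of
nearly independent linear forms in an array is modelled on \cite{GGMT2},
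where torsion plays the part that \eqref{eq:flat} plays here.  The slow
entropy growth of near-minimizers in general groups appears in \cite{Rag}.
The coin-tossing process in Section~\ref{sec:halving} is a version of
Ar\i kan's polarization martingale \cite{Arikan}.  Merging clusters in
rounds, while controlling generators and heights, also occurs in \cite{HY}.
The construction below extends Straus's doubling chains \cite{Straus} and the
sumsets of balanced sets used in \cite{Bedert,CY}.
\end{remark}

\appendix
\section{An iterated-sumset upper construction}\label{app:upper}

\begin{lemma}[Highly balanced sets]\label{lem:balanced}
Let \(R\geq3\) be an integer and \(p>2R\) a prime.  There is a nonempty set
\(B\subseteq G_p\), with \(|B|\ll R^2\log p\), such that for every \(b\in B\)
the element \(2b\) has at least \(R\) ordered representations in \(B+B\).
\end{lemma}

\begin{proof}
Put \(L=\lfloor\log_2p\rfloor+1\) and \(x_i=\lfloor p/2^{L-i}\rfloor\).  Then
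\(x_0=0\), \(x_L=p\), and \(x_{i+1}=2x_i+\eps_i\) with \(\eps_i\in\{0,1\}\).
Let \(B\) be the image in \(G_p\) of
\[
 \{ux_i+v:0\leq i\leq L,\ |u|,|v|\leq R\}.
\]
Since \(4\leq x_3\leq7\leq2R+1\), it contains every integer in \([-4R,4R]\).
Each \(b\in B\) can be written as \(ux_i+v\) with \(i<L\).  For every integer
\(w\) with \(|w|\leq R\),
\[
 2b=(ux_{i+1}+w)+(2v-u\eps_i-w),
\]
and both summands belong to \(B\).
\end{proof}

\begin{proposition}\label{prop:upper}
For fixed \(k\geq1\) and all large primes \(p\), there is a set
\(A\subseteq G_p\) with \(|A|\ll_k(\log p)^k\) and
\(\nu(A)\geq\binom{2k}k\).
\end{proposition}

\begin{proof}
Take \(B\) from Lemma~\ref{lem:balanced} with \(R=\binom{2k}k+1\), and put
\(A=kB\).  Let \(s=b_1+\dots+b_{2k}\), with \(b_i\in B\).  If the sums over
the \(k\)-element sets of indices are all distinct, they give
\(\binom{2k}k\) representations of \(s\) in \(A+A\).

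Otherwise, there are disjoint nonempty index sets \(I,J\) of equal size with
\(\sum_{i\in I}b_i=\sum_{j\in J}b_j\).  Replace the terms indexed by \(J\)
with copies of those indexed by \(I\).  This expresses \(s\) as a sum of
\(2k\) elements of \(B\) in which some \(b\) occurs twice.  Divide the other
\(2k-2\) terms into two groups of size \(k-1\), with sums \(y\) and \(y'\).
Each of the at least \(R\) representations \(2b=z+z'\) then gives a different
representation \(s=(y+z)+(y'+z')\) in \(A+A\).
\end{proof}

\end{document}
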